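# Reggeon Field Theory and Unitarity: Why the Ends Do Not Meet.

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kovner, Levin, Li and Lublinsky proposed a family of self dual Reggeon Field Theory Hamiltonians with the JIMWLK limit. They left open whether these are s-channel unitary, and conjectured that they keep the left and right color symmetries of JIMWLK. We answer both questions in the negative for every $SU(N)$, and show that the failure is not specific to their ansatz. Any Hamiltonian with the JIMWLK limit and with at most three color generators at next-to-leading order, as in QCD, evolves some dense target into a state that is not a density matrix. This holds with or without self duality, and for any longitudinal ordering of the color sources. Independently, no self dual Hamiltonian with the BFKL limit is invariant under $SU_L(N)\times SU_R(N)$.

## 1 Introduction.

Reggeon Field Theory (RFT) [2] aims to describe high energy scattering by a Hamiltonian evolution in rapidity. In QCD the Hamiltonian is known when both hadrons are dilute (BFKL [3]) and when one of them is dense (JIMWLK [4] and its dual KLWMIJ [5]). The complete Hamiltonian should be self dual, i.e. symmetric between projectile and target [6]. It should also be s-channel unitary: acting on either hadron, it should turn physical states into physical states.

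The second requirement has been hard to meet. Iancu, Soyez and Triantafyllopoulos showed that the large $N$ equations with Pomeron loops cannot be read as splitting and merging of dipoles [7]. The Balitsky-Kovchegov and Braun Hamiltonians were found to violate unitarity in [8], and $H_{JIMWLK}$ itself in [9]. These results concern particular Hamiltonians or particular elementary processes. In zero transverse dimensions the violation is cured by higher order terms and a modified algebra, and the cure is self dual [8, 10].

With this example in mind, Kovner, Levin, Li and Lublinsky [1] constructed extensions of $H_{JIMWLK}$ related to the diamond action [11]. They did not decide whether these are unitary. They verified the $SU_L(N)$ symmetry through order $g^6$ and conjectured that it is exact. A related line of work casts JIMWLK evolution as a Lindblad equation [12, 13], in a dense regime where the commutators of color charges are nearly negligible. Li and Kovner [13] argued that the Lindblad form is lost away from the known limits, but expected positivity to survive.

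Here we treat all candidate Hamiltonians at once. We study the color charge radiated into an empty region next to a dense abelian source, where the commutators cannot be neglected. JIMWLK evolution leaves the abelian component of this charge sharp. The uncertainty relation then forces the fluctuations of the charged components to be local in the transverse plane, with a positive density. The JIMWLK fluctuations are not of this form, and higher order terms cannot compensate.

The paper is organized as follows. Section 2 states the unitarity condition. Section 3 defines the class of Hamiltonians and states the main result, which is proved in Section 4. Section 5 treats the continuous symmetries, and Section 6 discusses what remains possible. Two calculations are given in the Appendices.

## 2 The Reggeon Field Theory: amplitudes and density matrices.

We use the framework of [9, 1]. Let $\lambda=g^2$ and $G(x)=\frac1{2\pi}\ln(|x|/L)$, so that $\partial^2G=\delta$. The projectile and target Wilson lines and the RFT vacua are defined by

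$$\bar U(x)=e^{T^a\delta/\delta\rho^a(x)},\qquad U(x)=e^{i\lambda T^a(G*\rho^a)(x)},\qquad \langle L|\frac{\delta}{\delta\rho}=0,\qquad\rho|R\rangle=0 .\tag{1}$$

The fundamental Wilson lines are $\bar V$ and $V$. We write $\delta/\delta\rho^a=i\chi^a$. On states $F[\chi]|R\rangle$ the operator $\rho^a$ then acts as $i\,\delta/\delta\chi^a$.

A target with density matrix $\sigma$ is represented by

$$W_T={\rm Tr}\,\sigma\, e^{i\lambda\int j^a\,G*\rho^a},\qquad [j^a(x),j^b(y)]=if^{abc}j^c(x)\,\delta(x-y),\tag{2}$$

where $j^a$ is its color charge density. Acting on $F[\chi]$, $W_T$ replaces $\chi$ by $-\lambda G*j$ and symmetrizes all operator products. This is the Wigner-Weyl correspondence of [13].

The unitarity condition of [9] requires $\langle L|W_Te^{YH}$ to be again of the form (2). That is, for every $\sigma$ and every $Y>0$ there must be a density matrix $\sigma_Y$ such that

$$\langle F\rangle_Y\equiv\langle L|W_T\,e^{YH}F[\chi]|R\rangle={\rm Tr}\,\sigma_Y\,F^{\rm sym}[-\lambda G*j].\tag{3}$$

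We allow $\sigma_Y$ to be mixed, and we do not ask for complete positivity.

Our observables are built from the smeared charges

$$q^a(f)=-\int\chi^a\,\partial^2f\quad\longleftrightarrow\quad\hat q^a(f)=\lambda\int f\,j^a .\tag{4}$$

We take $t^1,t^2,t^3$ to be the standard $SU(2)$ subalgebra and write $q^\pm=q^1\pm iq^2$.

The algebra (1) ignores the longitudinal order of the target partons. To show that this is not the source of the problem, we also allow a more general algebra. The target may consist of any finite number of longitudinal layers $\tau$, each with its own $j_\tau$ and $\chi_\tau$, and $\bar U=\prod_\tau e^{iT^a\chi^a_\tau}$. The Hamiltonian may then act on all the $\chi_\tau$ separately. The symbols $\chi$ and $j$ denote the sums over layers, and (3) and (4) remain valid for functionals of $\chi$.

## 3 The RFT Hamiltonian.

### 3.1 The dense-dilute expansion

In terms of the left and right rotation generators of $\bar U$,

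$$H_{JIMWLK}=\frac{\lambda}{2\pi}\int_{x,y,z}\partial_iG(z-x)\,\partial_iG(z-y)\Big[2\mathcal J_L^a(x)\mathcal J_R^b(y)\bar U^{ab}(z)-\mathcal J_L^a(x)\mathcal J_L^a(y)-\mathcal J_R^a(x)\mathcal J_R^a(y)\Big].\tag{5}$$

The dense-dilute expansion is the expansion in $\lambda$ at fixed $\chi$,

$$H=\lambda H_1+\lambda^2H_2+O(\lambda^3).\tag{6}$$

We make two assumptions.

**(A)** $H_1$ is at most of second order in $\delta/\delta\chi$, and $\lambda H_1$ agrees with $H_{JIMWLK}$ on color singlet products of Wilson lines.

**(B)** $H_2$ is at most of third order in $\delta/\delta\chi$.

Assumption (B) is the power counting of QCD. In particular, the next-to-leading JIMWLK Hamiltonian contains at most three generators $\mathcal J$ [14]. Otherwise $H_2$ and all higher terms are arbitrary.

We also assume the regularity that is implicit in (6). The coefficients of $H$ are smooth in $\chi$ near the backgrounds used below. The averages (3) have asymptotic expansions in $\lambda$ with finite coefficients. The kernel multiplying $\delta^2/\delta\chi(w)\delta\chi(w')$ in $H_1$ is continuous in $w,w'$. The last property holds for (5) with the usual infrared cutoff on $z$, which drops out of our results. If $H$ is only a formal series, our conclusions refer to the leading coefficients of the formal averages.

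### 3.2 The self dual family

The Hamiltonians of [1] have the form

$$H_{RFT}=\frac1{\pi\lambda}\int_x\bar V_L^{\beta\gamma}\bar V_R^{\delta\alpha}\,\partial^2\big[V_L^{\alpha\beta}V_R^{\gamma\delta}\big],\tag{7}$$

averaged with the charge conjugate, or the same expression in another representation with adjusted normalization. Here

$$V_{L,R}=e^{\pm i\lambda t^aG*\mathcal J^a_{L,R}},\qquad \bar V_{L,R}=e^{\pm i\lambda t^aG*\mathcal I^a_{L,R}},$$

and $\mathcal I_{L,R}$ are the rotation generators of $U$.

The $\mathcal J$'s are linear in $\rho$. The operators $\lambda\mathcal I$ are products of $\partial^2\chi$ with functions of $\lambda G*\rho$. Hence $\lambda H_{RFT}$ depends on $\lambda$ only through $\lambda\rho$, and the term of order $\lambda^k$ in $H_{RFT}$ has at most $k+1$ derivatives. It is shown in Section 4 of [1] that the expansion starts with $H_{JIMWLK}$. So every member of the family, and every normalized linear combination of members, satisfies (A) and (B).

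### 3.3 The result

**Statement I.** *Let $N\ge2$, and let $H$ satisfy (A) and (B) with any number of layers. There is a coherent target state with $O(1/\lambda)$ gluons, and a $Y_*>0$ independent of $\lambda$, with the following property. For each $0<Y<Y_*$ and all sufficiently small $\lambda$, no density matrix $\sigma_Y$ satisfies (3).*

**Statement II.** *In the algebra (1), if $\lambda H_1=H_{JIMWLK}$ and (B) holds, the classical field of this target can be taken arbitrarily weak.*

Both statements apply to (7). By duality, the same holds for a dense projectile when $H$ has the KLWMIJ limit.

## 4 The dense target.

### 4.1 The initial state

Let $\xi=\ln|x|$, let $\phi$ be the polar angle, and let $\mathcal A$ be the annulus $|\xi|<s_1$. Choose a smooth, radial, compactly supported function $\theta$ with $|\theta|<2\pi$ and

$$\theta=\kappa\,\xi\quad\text{on }\mathcal A,\qquad\kappa>0 .$$

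Then $\nu=-\partial^2\theta$ vanishes on $\mathcal A$. Let $e_\pm$ be the gluon color states proportional to $t^\pm=t^1\pm it^2$, so that $\langle e_\pm|T^a|e_\pm\rangle=\pm\delta^{a3}$. We take the coherent state with gluon density $|\nu|/\lambda$ and color $e=e_{{\rm sign}\,\nu}$:

$$W_T=\exp\Big\{\frac1\lambda\int_x|\nu(x)|\big(\langle e|U(x)|e\rangle-1\big)\Big\}.\tag{8}$$

If there are several layers, we share $\nu$ among them in fixed proportions.

In this state $\chi^a$ has mean $\theta\delta^{a3}$, and its $k$-th cumulant is $O(\lambda^{k-1})$. Moreover, (8) does not involve $U(x)$ for $x\in\mathcal A$. Thus for any smooth functional $F$,

$$\langle F\rangle_0=F[\theta]+O(\lambda),\qquad\langle q^a(f)\,F\rangle_0=0\quad\text{for }f\in C_c^\infty(\mathcal A).\tag{9}$$

The second relation is exact. It expresses the fact that the annulus is initially empty.

### 4.2 What JIMWLK gives

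Define the diffusion form of $H_1$ at the background,

$$\Gamma[F,F']=\big(H_1(FF')-FH_1F'-F'H_1F+FF'H_11\big)\big|_{\chi=\theta}.$$

It depends only on the first derivatives of $F$ and $F'$. For (5),

$$\Gamma[F,F']=\frac1\pi\int_z(D^a_iF)(D^a_iF'),\qquad D_i^a(z)=\int_x\partial_iG(z-x)\big[L^a(x)-\bar U^{ab}(z)R^b(x)\big],\tag{10}$$

where $L^a$ and $R^a$ generate $\delta\bar V=it^a\bar V$ and $\delta\bar V=i\bar Vt^a$. We write

$$C(f,f')=\Gamma[q^+(f),q^-(\bar f')] .$$

We need two consequences of (10). Appendix A shows that both follow from (A) alone, for any number of layers.

First, on the diagonal background $L^b\chi^3=R^b\chi^3\propto\delta^{b3}$ and $\bar U^{a3}=\delta^{a3}$. Hence $D^a_i\chi^3=0$, and

$$\Gamma[q^3(h),q^3(h)]=0\qquad\text{for }h\in C_c^\infty(\mathcal A).\tag{11}$$

Second, let $f_m=e^{-m|\xi|}e^{im\phi}$ with integer $m\geq1$. Then $\partial^2f_m=-2me^{im\phi}\delta(|x|-1)$ is supported on the unit circle, where $\bar V=1$. There $L^b$ and $R^b$ both simply shift $\chi^b$, while $\bar U(z)$ rotates the $(1,2)$ color plane by $\theta(z)$. Using $|\partial f_m|^2d^2z=2m^2e^{-2m|\xi|}d\xi\, d\phi$, we find

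$$C(f_m,f_m)=\frac4\pi\int_z|\partial f_m|^2(1-\cos\theta)=\frac{16m\kappa^2}{4m^2+\kappa^2}+O(me^{-2ms_1}).\tag{12}$$

The error comes from $z\notin\mathcal A$.

### 4.3 What unitarity demands

In this subsection all test functions are in $C_c^\infty(\mathcal A)$. Expand

$$e^{YH}=1+\lambda YH_1+\lambda^2\big(YH_2+\tfrac12Y^2H_1^2\big)+O(\lambda^3).$$

An operator of order less than $n$, acting on a product of $n$ charges $q$, leaves at least one factor $q$ in every term. By (9) the average of the result vanishes. Therefore

$$\begin{aligned}&\langle q_1\rangle_Y=O(\lambda),&&\langle q_1q_2\rangle_Y=\lambda Y\,\Gamma[q_1,q_2]+O(\lambda^2),\\&\langle q_1q_2q_3\rangle_Y=O(\lambda^2),&&\langle q_1q_2q_3q_4\rangle_Y=\tfrac12\lambda^2Y^2\,H_1^2(q_1q_2q_3q_4)\big|_\theta+O(\lambda^3).\end{aligned}\tag{13}$$

The last relation is the only place where (B) is used.

Suppose now that Statement I is false. Then $\sigma_Y$ exists for a sequence $Y\to0$ and, at each such $Y$, for a sequence $\lambda\to0$. For real $h$ put

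$$A=\hat q^3(h),\qquad B=\hat q^+(f)\,\hat q^+(f')^\dagger .$$

The current algebra gives $[A,\hat q^\pm(f)]=\pm\lambda\hat q^\pm(hf)$. It also shows that an ordered product of $n$ charges differs from the symmetrized one by terms of the form $\lambda^k$ times symmetrized products of $n-k$ charges, with $1\le k<n$. By (13), these terms do not affect the leading orders below. Using also (11), we obtain

$$\begin{aligned}{\rm Tr}\,\sigma_Y[A,B]&=\lambda^2Y\Delta+O(\lambda^3),\qquad\Delta=C(hf,f')-C(f,hf'),\\ {\rm Tr}\,\sigma_YA^2&=\lambda^2(c_1Y+c_2Y^2)+O(\lambda^3),\\ {\rm Tr}\,\sigma_YB^\dagger B&=\lambda^2Y^2\gamma+O(\lambda^3),\end{aligned}\tag{14}$$

and the same last line for $BB^\dagger$. The constants $c_1,c_2,\gamma$ do not depend on $\lambda$ or $Y$, and their values will not matter.

Every density matrix satisfies the Cauchy-Schwarz inequality that underlies Robertson's uncertainty relation [15]:

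$$\big|{\rm Tr}\,\sigma_Y[A,B]\big|\le({\rm Tr}\,\sigma_YA^2)^{1/2}\Big[({\rm Tr}\,\sigma_YB^\dagger B)^{1/2}+({\rm Tr}\,\sigma_YBB^\dagger)^{1/2}\Big].\tag{15}$$

Insert (14) and let $\lambda\to0$ at fixed $Y$. This gives

$$|\Delta|^2\le4\gamma\,(c_1Y+c_2Y^2).\tag{16}$$

Letting $Y\to0$, we conclude that $\Delta=0$ for all $h,f,f'$. In addition, ${\rm Tr}\,\sigma_Y\hat q^+(f)\hat q^+(f)^\dagger\ge0$ implies $C(f,f)\ge0$.

These two properties determine the form of $C$. By linearity, $C(hf,f')=C(f,\bar hf')$ for complex $h$. For $u\in C_c^\infty(\mathcal A)$ define $\mu(u)=C(u,\eta)$, where $\eta$ is real and equals one on the support of $u$. The identity just obtained shows that $\mu(u)$ is independent of $\eta$, and that $C(f,f')=\mu(f\bar f')$.

If $u\ge0$ and $\epsilon>0$, then $u+\epsilon\eta^2$ is the square of the smooth function $\eta\sqrt{u+\epsilon}$. Hence $\mu(u)+\epsilon\mu(\eta^2)\ge0$, and so $\mu(u)\ge0$. A positive linear functional on $C_c^\infty$ is a positive measure. Unitarity therefore requires

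$$C(f,f')=\int_{\mathcal A}f\,\bar f'\,d\mu,\qquad\mu\ge0 .\tag{17}$$

Physically, the charged fluctuations must be those of independently emitted partons with density $\mu$.

### 4.4 Can the density be positive?

Take $\kappa s_1=3\pi/2$ and $\kappa s_0=5\pi/4$. Let $\eta(\xi)$ be a smooth real cutoff supported in $\mathcal A$ and equal to one for $|\xi|\le s_0$.

Eq. (17) applies to $f=f'=\eta f_m$. Indeed, when the kink at $\xi=0$ is smoothed, $f$ converges uniformly and $\partial^2f$ converges weakly as a measure, and the kernel of $\Gamma$ is continuous.

The measure $\partial^2f_m$ has total variation $4\pi m$. It differs from $\partial^2(\eta f_m)$ by a function of $L^1$ norm $O(me^{-ms_0})$ supported in $\mathcal A$. Since the kernel is bounded on the support of $\eta$,

$$C(\eta f_m,\eta f_m)=C(f_m,f_m)+O(m^2e^{-ms_0}).$$

Now compare (12) with (17), using $\int_0^\infty e^{-2ms}\cos\kappa s\,ds=2m/(4m^2+\kappa^2)$. Define a finite signed measure $\omega$ on $[0,s_1]$ as the image of $\eta^2\mu$ under $s=|\xi|$, minus $8\kappa^2\cos\kappa s\,ds$. Then

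$$\int e^{-2ms}\,d\omega(s)=O(m^2e^{-ms_0}),\qquad m=1,2,\dots\tag{18}$$

We invert (18) by a classical device of Phragmén [16]. For $0<s_*<s_0/2$,

$$\int\Big[1-\exp\big(-e^{2n(s_*-s)}\big)\Big]d\omega(s)=\sum_{k\ge1}\frac{(-1)^{k+1}}{k!}\,e^{2nks_*}\!\int e^{-2nks}d\omega(s)=O\big(n^2e^{-n(s_0-2s_*)}\big).$$

As $n\to\infty$ the right side vanishes. The left side tends to $\omega([0,s_*))$, unless $s_*$ is one of the countably many atoms of $\omega$. Thus for almost every $s_*<5\pi/(8\kappa)$,

$$\mu\big(|\xi|<s_*\big)=8\kappa\sin\kappa s_* .\tag{19}$$

The right side decreases for $\kappa s_*>\pi/2$, which is impossible for a positive measure. This contradiction proves Statement I.

### 4.5 Weak fields

The preceding argument needs an eikonal phase larger than $\pi/2$. In the algebra (1) this is unnecessary, because the locality in (17) already fails.

Let $\kappa$ and $s_1$ be arbitrarily small. Take $f=u_1(\xi)e^{im\phi}$ and $f'=u_2(\xi)e^{im\phi}$, with $u_1$ supported at $\xi>0$ and $u_2$ at $\xi<0$. Appendix B shows that $C(f,f')=\int d\xi\,d\xi'\,u_1(\xi)K_m(\xi,\xi')\bar u_2(\xi')$, where $K_m$ is smooth and

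$$K_m(0^+,0^-)=\frac{\kappa^4(\kappa^2-12m^2)}{9m(\kappa^2+4m^2)}+O(m^4e^{-2ms_1}).\tag{20}$$

For large $m$ this is nonzero. Narrow bumps $u_{1,2}$ near $\xi=0$ then give $C(f,f')\neq0$ with disjoint supports. Choosing $h=1$ on the support of $f$ and $h=0$ on that of $f'$, we get $\Delta\ne0$. So (16) fails at small $Y$, which proves Statement II. The violation starts at order $\kappa^4$, i.e. with the JIMWLK vertex that contains four target fields.

## 5 Continuous symmetries: can $SU_L(N)$ be there?

$H_{JIMWLK}$ commutes with $Q_{L,R}=\int\mathcal J_{L,R}$, and $H_{KLWMIJ}$ commutes with $\bar Q_{L,R}=\int\mathcal I_{L,R}$. The conjecture of [1] is that (7) commutes with all four. Let $Q_A=\frac12(Q_L+Q_R)$ and $\bar Q_A=\frac12(\bar Q_L+\bar Q_R)$.

**Statement III.** *No Hamiltonian that reduces to $H_{BFKL}$ at lowest order commutes with both $Q_A$ and $\bar Q_A$. Since duality exchanges them, no self dual Hamiltonian with the BFKL limit is invariant under $SU_L(N)\times SU_R(N)$.*

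Write $\bar V=e^P$ and $V=e^\Phi$, so that $\partial^2\Phi=i\lambda\rho$. Up to constant factors,

$$Q_A=\int{\rm tr}\,\epsilon\,c({\rm ad}P)\,\partial^2\Phi,\qquad\bar Q_A=\int{\rm tr}\,\bar\epsilon\,c({\rm ad}\Phi)\,\partial^2P,\qquad c(x)=\frac x2\coth\frac x2=1+\frac{x^2}{12}+\dots\tag{21}$$

In the BFKL counting of [1], $Q_A=g^{-1}Q_1+gQ_3+\dots$, where the subscript is the degree in the fields.

We treat the zero modes as in Appendix A of [1]: $Q_1$ shifts $P$ by a constant, and commutes with $\partial^2P$ and $\Phi$. Thus $Q_1$ commutes with $\bar Q_A$, and likewise $\bar Q_1$ commutes with $Q_A$. It follows that $[Q_A,\bar Q_A]=g^2[Q_3,\bar Q_3]+\dots$ If both charges were conserved, the Jacobi identity would give

$$\big[[Q_3,\bar Q_3],H_{BFKL}\big]=0 .\tag{22}$$

The part of (22) of highest degree in the fields is a double Poisson bracket. We show that it does not vanish.

The quartic part of (5) is proportional to

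$$\mathcal H=\int_z{\rm tr}\,E_iE_i,\qquad E_i=\partial_iG*[P,\partial^2\Phi]-[P,\partial_i\Phi].$$

For radial fields, with primes denoting $d/d\xi$, Gauss's law reduces this to

$$\mathcal H=2\pi\int d\xi\,{\rm tr}\,E^2,\qquad E(\xi)=-\int_{-\infty}^\xi[P',\Phi'] .\tag{23}$$

Up to constant factors, $Q_3$ generates the flow

$$v:\qquad\delta P=[P,[P,\epsilon]],\qquad\delta\,\partial^2\Phi=-[[P,\epsilon],\partial^2\Phi]-[\epsilon,[\partial^2\Phi,P]] .\tag{24}$$

The flow $\bar v$ of $\bar Q_3$ is obtained by $P\leftrightarrow\Phi$ and $\epsilon\to\bar\epsilon$. All expressions are polynomial, so we may use complex fields and parameters.

Take $\epsilon=t^+$ and $\bar\epsilon=t^3$, and the background $P=p(\xi)t^3$, $\Phi=b'(\xi)t^3$. Here $p$ has compact support and equals $\xi$ on an interval $I$. The real function $b\neq0$ has compact support in $I$, and $\int b=0$. On this background $\bar v$ vanishes, while $v$ gives

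$$\delta P=p^2\,t^+,\qquad\delta\Phi=k\,t^+,\qquad k=\xi b'-2b ,$$

as follows from $k''=\xi b'''$. The commutator $Z$ of the two flows is therefore the derivative of $\bar v$ along $v$:

$$Z:\qquad\delta\Phi=-b'k\,t^+,\qquad\delta P''=\big(b'(p^2)''-2kp''\big)t^+=2b'\,t^+ .$$

Both variations have compact support. By (23), $\delta_ZE=\big(b'k+2\int^\xi bb''\big)t^+$. To the right of the support of $b$ this equals $-2\big(\int b'^2\big)t^+$.

Now make a second variation $\delta\Phi=X(\xi)t^-$, with $X$ supported in $I$ to the right of the support of $b$. It gives $\delta_XE=Xt^-$. Since $E=0$ on the background,

$$\delta_X\delta_Z\mathcal H=4\pi\int d\xi\,{\rm tr}\,(\delta_ZE\,\delta_XE)=-8\pi\int b'^2\,d\xi\int X\,d\xi .\tag{25}$$

This is nonzero when $\int X\neq0$. It contradicts (22) and proves Statement III.

In the normalization of the Appendix of [1], $H_{BFKL}$ is of order $g^4$ and the commutator (22) is of order $g^6$. As the charges start at order $1/g$, one of them must fail to commute with $H$ at or before order $g^7$. The check in [1] stopped at $g^6$, so there is no conflict with that calculation.

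## 6 Discussion.

The program of [1] was to complete $H_{JIMWLK}$ to a self dual Hamiltonian that keeps its symmetries and restores s-channel unitarity. We have shown that each of these two goals is unattainable under the stated assumptions, whatever ansatz is used. The vector $SU(N)$ symmetry established in [1] is not affected. The zero dimensional model escapes Statement I because its dipole numbers commute and it has no transverse plane.

We have not constructed a unitary evolution, but the proof shows what one would have to look like.

One possibility is to give up (B). A term with four generators in $H_2$ adds $\lambda^2Y\gamma_1$ to the last line of (14), and the small $Y$ limit of (16) becomes $|\Delta|^2\le4c_1\gamma_1$. Such a term is absent in next-to-leading order QCD [14]. Another possibility is to give up the eikonal relation between the Wilson lines and the color charges of the partons.

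The third possibility is to give up a Hamiltonian of the form (6). Consider any family of true density matrices that reproduces the first and third lines of (14), with the test functions of Section 4.5. Then (15) gives

$$\liminf_{\lambda\to0}\,{\rm Tr}\,\sigma_Y\Big(\int h\,j^3\Big)^2\ \ge\ \frac{|\Delta|^2}{4\gamma}>0\qquad\text{for every }Y>0 .\tag{26}$$

The abelian charge in the initially empty region must therefore acquire fluctuations of order one within a rapidity interval that shrinks to zero with the coupling. A Hamiltonian of the form (6) produces only $O(Y)$.

It is natural to attribute these fluctuations to the squeezing of the soft gluon vacuum in a dense hadron [17], although we have not derived this. The situation resembles that of the Caldeira-Leggett equation, which violates positivity at short times and is accurate at longer ones [18].

Two limitations should be kept in mind. Our test state is not a color singlet. This is legitimate for the condition of [9, 1], which concerns all initial states, but a condition imposed only on singlet targets would need a separate analysis. Also, the violation is established for $Y<Y_*$, where $\alpha_sY\ll1$. It does not put in doubt the JIMWLK predictions for amplitudes at large $Y$. It does rule out the exact unitarity at every rapidity step that was sought in [9, 1].

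## A Singlet projectiles suffice.

Here we derive (11) and (12) from (A), for any number of layers. On the diagonal background, the diagonal entries of $\bar V^{-1}\delta\bar V$ are those of $it^a\delta\chi^a$, whatever the ordering. On the unit circle the field of every layer vanishes, so that $\delta\bar V=it^a\delta\chi^a$.

For (11), consider the singlet ${\rm Re\,tr}\,\bar V(w)\bar V^\dagger(w')$ with $w,w'\in\mathcal A$. Its differential at the background is

$$-\sin\frac{\theta(w)-\theta(w')}2\;\delta X_{ww'},\qquad X_{ww'}=\chi^3(w)-\chi^3(w').$$

It is annihilated by $D_i^a$. By (A), $\Gamma[X_{ww'},X_{ww'}]=0$ wherever the sine is nonzero, and by continuity for all $w,w'\in\mathcal A$. Since $\int\partial^2h=0$,

$$\Gamma[q^3(h),q^3(h)]=-\frac12\int_{w,w'}\partial^2h(w)\,\partial^2h(w')\,\Gamma[X_{ww'},X_{ww'}]=0 .$$

For (12), choose $w_0$ on the unit circle and $w_1\in\mathcal A$ with $\theta(w_1)=\pi$. At the background, $\Omega=\bar V(w_1)\bar V^\dagger(w_0)$ equals ${\rm diag}(i,-i,1,\dots,1)$. Hence there are polynomials $\Pi_1(\Omega)$ and $\Pi_2(\Omega)$ that reduce there to the projectors on the first and second basis vectors. Define

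$$\Sigma=\int_w\partial^2f_m(w)\,\bar V(w)\bar V^\dagger(w_0),\qquad F={\rm tr}\big[\Pi_2(\Omega)\,\Sigma\,\Pi_1(\Omega)\,\Sigma^\dagger\big].$$

The functional $F$ is invariant under global left and right rotations. The matrix $\Sigma$ vanishes at the background, and $\delta\Sigma_{21}=-\frac i2q^+(f_m)$. Thus

$$F=\tfrac14\,q^+(f_m)\,q^-(\bar f_m)+O(\delta\chi^3).$$

Since $H_1$ is of second order, $H_1F=\frac14C(f_m,f_m)$ at the background. By (A) this equals the JIMWLK value, which is (12).

## B The nonlocal kernel.

With a single layer, left and right rotations with parameter $\epsilon^+$ change $\chi^+$ by $M(\theta)e^{\pm i\theta/2}\epsilon^+$, where $M(\theta)=(\theta/2)/\sin(\theta/2)$. Eq. (10) then gives

$$\Gamma[\chi^+(w),\chi^-(w')]=\frac8\pi M(\theta_w)M(\theta_{w'})\int_z\partial_iG(z-w)\,\partial_iG(z-w')\,\sin\frac{\theta_w-\theta_z}2\,\sin\frac{\theta_{w'}-\theta_z}2 .$$

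The angular integrals follow from $\int d\phi_w\,e^{im\phi_w}G(z-w)=-e^{-m|\xi_z-\xi_w|}e^{im\phi_z}/2m$. With $\mathcal D=\partial_\xi^2-m^2$, they give

$$C(f,f')=\int d\xi\,d\xi'\,(\mathcal Du_1)(\xi)\,k_m(\xi,\xi')\,(\mathcal D\bar u_2)(\xi'),$$

where for $\xi>\xi'$

$$k_m=8M(\kappa\xi)M(\kappa\xi')\int_{\zeta\notin[\xi',\xi]}d\zeta\;e^{-m|\zeta-\xi|-m|\zeta-\xi'|}\,\sin\frac{\kappa\xi-\theta(\zeta)}2\,\sin\frac{\kappa\xi'-\theta(\zeta)}2 .$$

Integrating by parts, $K_m=\mathcal D_\xi\mathcal D_{\xi'}k_m$.

Replace $\theta(\zeta)$ by $\kappa\zeta$ everywhere. This alters the integrand only for $|\zeta|>s_1$, and so changes $K_m(0^+,0^-)$ by $O(m^4e^{-2ms_1})$. The integral is now elementary:

$$k_m=\frac{4\kappa}{m}\,M(\kappa\xi)M(\kappa\xi')\;{\rm Re}\,\frac{e^{(-m+i\kappa/2)(\xi-\xi')}}{\kappa+2im}.$$

As a check, $4m^2k_m(0,0)$ reproduces (12).

Finally, $M(\theta)e^{\pm i\theta/2}=1\pm i\theta/2-\theta^2/12+\dots$, so at $\xi=\xi'=0$ each operator $\mathcal D$ produces a factor $-\kappa(\kappa/6+im)$. Up to the exponentially small error,

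$$K_m(0^+,0^-)=\frac{4\kappa^3}{m}\,{\rm Re}\,\frac{(\kappa/6+im)^2}{\kappa+2im}=\frac{\kappa^4(\kappa^2-12m^2)}{9m(\kappa^2+4m^2)},$$

which is (20).
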